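# Exact dilute limit of the correlated superfluid in one-dimensional Bose-Fermi mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the dilute-fermion limit of the Bose-Fermi Hubbard chain with one boson per site, in the region where the fermions destroy the Mott insulator. The boson repulsion is large but fixed, and occupations are not truncated. We prove that the mixture becomes a gas of impenetrable doublons and fermionic pseudo-spin flips. Their contact coupling is fixed exactly by properties of the pure boson chain and changes sign at $U_{\rm bf}=U_{\rm bb}$. At that point the bosonic, composite and fermionic Green functions have explicit scaling forms, with exponents $1/2$, $1$ and $3/2$. At any value of the contact coupling, boson and fermion windings are anticorrelated in a fixed ratio.

---

Optical lattices allow bosonic and fermionic atoms to be combined at tunable interaction strength, and a fermionic admixture can strongly change the coherence of the bosons [1]. When the total filling is one, strong repulsion leaves only exchanges between the species, and the mixture behaves as a pseudo-spin system [2,3].

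A different situation arises when the bosons alone fill the lattice. Hébert, Haudin, Pollet and Batrouni [4] found by quantum Monte Carlo that the Mott insulator then gives way to a superfluid in which the two species move in an anticorrelated way. They interpreted it qualitatively as superfluid bosons on top of a pseudo-spin layer. Zujev *et al.* [5] mapped this window numerically, and the bosonic Mott transition in a mixture has been treated by bosonization [6]. For a single impurity, Kato *et al.* [7] solved a strong-coupling model in which the impurity binds or releases a displaced boson. Such an expulsion is also seen in recent simulations [8]. Equal couplings are known to make the mixture supersymmetric [9], and dilute excitations of a gapped bosonic chain are expected to form a Tonks-Girardeau gas [10]. To our knowledge, the many-fermion superfluid has not been derived from the Hubbard model.

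In this letter we give such a derivation at low fermion density, to all orders in the hopping. We first state the results for the spectrum, stiffnesses, equation of state and Green functions, and then prove them.

We consider a ring of $L$ sites with unit hopping,

$$H=-\sum_x\big(b_x^\dagger b_{x+1}+f_x^\dagger f_{x+1}+{\rm h.c.}\big)+\frac{U_{\rm bb}}2\sum_x n^{\rm b}_x(n^{\rm b}_x-1)+U_{\rm bf}\sum_x n^{\rm b}_xn^{\rm f}_x. \tag{1}$$

Put $U=U_{\rm bb}$, $\Delta=U_{\rm bf}-U$, $N_{\rm d}=N_{\rm b}+N_{\rm f}-L$ and $q_x=b_x^\dagger f_x$. Let $e_0(U)$ be the energy per site of the pure Mott insulator and $\mu(U)$ the upper edge of its lobe.

The Green functions are $G_{\rm b}(x)=\langle b_0^\dagger b_x\rangle$, $G_{\rm f}(x)=\langle f_0^\dagger f_x\rangle$ and $G_{\rm bf}(x)=\langle q_x^\dagger q_0\rangle$. Boundary twists $\phi_{\rm b},\phi_{\rm f}$ define the stiffnesses $\rho_{ij}=(L/2)\,\partial^2E/\partial\phi_i\partial\phi_j$, where $E$ is the ground-state energy. In terms of winding numbers, $\rho_{ij}=\lim_{\beta\to\infty}L\langle W_iW_j\rangle/2\beta$. The diagonal entries are $\rho_{\rm b}$ and $\rho_{\rm f}$, and the paired and counter-rotating combinations are $\rho^\pm=\rho_{\rm b}+\rho_{\rm f}\pm2\rho_{\rm bf}$.

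The limit will be the continuum Hamiltonian

$$\mathfrak h=-t_{\rm d}\sum_{j=1}^{N_{\rm d}}\partial_{x_j}^2-t_{\rm s}\sum_{k=1}^{N_{\rm f}}\partial_{y_k}^2+\lambda\gamma\sum_{j,k}\delta(x_j-y_k),\qquad \lambda=2\,\frac{d(\mu-e_0)}{dU}. \tag{2}$$

The $x_j$ are impenetrable bosons, the doublons. The $y_k$ are fermions, the flips, each of which replaces a Mott boson by a fermionic atom.

There is a $U_0$ such that the following three statements hold for every fixed $U\ge U_0$. They involve a one-fermion energy shift $\varepsilon(\Delta)$ and constants that depend only on $U$,

$$t_{\rm d}=2+O(U^{-1}),\quad t_{\rm s}=2/U+O(U^{-2}),\quad \lambda=2+O(U^{-1}),\quad Z=2+O(U^{-1}).$$

**(A)** Let $N_{\rm b}=L\to\infty$ with $N_{\rm f}$ fixed and $L\Delta\to\gamma\in\mathbb R$. For every $k$, the $k$th eigenvalue of $L^2[H-e_0L-(\mu+\varepsilon)N_{\rm f}]$ converges to that of $\mathfrak h$ on the unit ring. The doublons have twist $\phi_{\rm b}$ and the flips have twist $\phi_{\rm f}-\phi_{\rm b}$. For odd $N_{\rm f}$, with $\nu=N_{\rm f}/L$ and up to $o(\nu)$,

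$$\rho^--\rho^+=4\theta\rho_{\rm b},\qquad \rho_{\rm f}=\theta t_{\rm d}\nu+\theta^2\rho_{\rm b},\qquad \theta=\frac{t_{\rm s}}{t_{\rm d}+t_{\rm s}}. \tag{3}$$

At $\gamma=0$ one has $\rho_{\rm b}=(t_{\rm d}+t_{\rm s})\nu+o(\nu)$.

**(B)** Take the thermodynamic limit first, with $N_{\rm d}/L\to a_{\rm d}\nu$ and $N_{\rm f}/L\to a_{\rm s}\nu$, where $a_{\rm d},a_{\rm s}>0$. As $\nu\to0$ with $\Delta/\nu\to\gamma$, the energy per site is

$$e=e_0+(a_{\rm d}\mu+a_{\rm s}\varepsilon)\nu+\nu^3\,\mathfrak e(a_{\rm d},a_{\rm s})+o(\nu^3), \tag{4}$$

where $\mathfrak e$ is the ground-state energy density of $\mathfrak h$.

**(C)** In the limit (B), take $N_{\rm b}=L$, fermion density $\nu$ and $\gamma=0$. In any translation-averaged ground state, as distributions in $\xi=\nu x\neq0$,

$$\frac{G_{\rm b}}\nu\to Z\,G_{\rm TG}(\xi),\qquad \frac{G_{\rm bf}}\nu\to\frac{\sin\pi\xi}{\pi\xi},\qquad \frac{G_{\rm f}}{\nu^2}\to Z\,G_{\rm TG}(\xi)\frac{\sin\pi\xi}{\pi\xi}. \tag{5}$$

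Here $G_{\rm TG}$ is the one-body density matrix of the Tonks-Girardeau gas at unit density, which decays as $|\xi|^{-1/2}$ [11].

The proof compares $H$ with a simple positive Hamiltonian, which we introduce first. With $n_x=n_x^{\rm b}+n_x^{\rm f}$,

$$H=UN_{\rm d}+UP+T+\Delta Y,\qquad P=\sum_xP_x,\quad P_x=\tfrac12(n_x-1)(n_x-2).$$

Here $T=\sum_xT_x$ is the hopping and $Y=\sum_xn^{\rm b}_xn^{\rm f}_x$. A site with $n_x=2$ is a doublon, and a site with $n_x\notin\{1,2\}$ is called a defect. The supercharge $Q=\sum_xq_x$ [9] commutes with every $n_x$ and $T_x$. It obeys $Q^2=0$ and $\{Q,Q^\dagger\}=N=\sum_xn_x$. Below, a subscript $I$ restricts a quantity to an interval, and $c,C$ denote positive constants.

Four local states play a special role. They are the state $\Omega_I$ with one boson per site and

$$\Omega_I^{\rm d}=2^{-1/2}\sum_{x\in I}b_x^\dagger\Omega_I,\qquad \Omega_I^{\rm s}=Q_I^\dagger\Omega_I,\qquad \Omega_I^{\rm ds}=Q_I^\dagger\Omega_I^{\rm d}.$$

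Let $\Pi_I$ project onto their span and $\Gamma_I$ onto the last one. Since $\|\Omega_I^{\rm ds}\|^2=|I|(|I|+1)$,

$$\Pi_I\Gamma_J\Pi_I=\frac{|J|(|J|+1)}{|I|(|I|+1)}\,\Gamma_I\qquad(J\subset I). \tag{6}$$

The contact operator $\mathcal C=\sum_x\Gamma_{\{x\}}$ counts the sites holding exactly one boson and one fermion.

On the bond $(x,x+1)$, define $D_x$ as $U(P_x+P_{x+1})/2$ plus the following term on defect-free states:

- $(4/U)(1-\Pi_{\{x,x+1\}})$ on the occupations $(1,1)$;
- $2+T_x$, projected on the occupations $(1,2)$ and $(2,1)$;
- $4$ on the occupations $(2,2)$.

In the second block, $T_x$ has eigenvalues $\pm2$ with no fermion, $\pm2$ and $\pm1$ with one, and $\pm1$ with two. Hence the kernel of $D_x\ge0$ is spanned by the four special states of the bond, and its gap is at least $c/U$. Let $D_I$ be the sum of $D_x$ over the bonds inside $I$, and $D$ the sum over the ring.

Introduce the on-site operators

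$$d_x=|b\rangle\langle bb|+2^{-1/2}|f\rangle\langle bf|,\qquad s_x=|b\rangle\langle f|+2^{-1/2}|bb\rangle\langle bf|,$$

where $s_x$ is fermionic. Both square to zero, and they commute with each other. The differences $\nabla d_x=d_{x+1}-d_x$ and $\nabla s_x$ annihilate the four states, so

$$|\nabla d_x|^2+|\nabla s_x|^2\le CU D_x. \tag{7}$$

We describe the defect-free part of a state $\Psi$ by

$$\psi(\mathbf x;\mathbf y)=\langle\Omega|d_{x_1}\cdots d_{x_n}s_{y_1}\cdots s_{y_m}|\Psi\rangle. \tag{8}$$

This is the usual amplitude, times $2^{-1/2}$ for each coincidence $x_j=y_k$. The four special states are those with constant $\psi$.

We need two estimates on an interval of length $r\ge2$. With $\mathcal N_I=\sum_{x\in I}(|n_x-1|+n_x^{\rm f})$, they are

$$D_I\ge\frac{c}{Ur^2}\big[1-\Pi_I+(\mathcal N_I-2)_+\big], \tag{9}$$

$$\mathcal C_I\le C\big(N_{{\rm f},I}/r+UrD_I\big). \tag{10}$$

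The first is a local exclusion bound of Dyson-Lenard type [12]. To prove it, note that $D_I$ leaves defect sites unchanged and conserves the numbers $n$ of doublons and $m$ of fermions on the other sites. In such a sector,

$$\frac{n(n-1)}4\|\Psi\|^2\le\sum_{x,y\in I}\|d_x(d_y-d_x)\Psi\|^2\le r^2(n-1)\sum_z\|\nabla d_z\Psi\|^2.$$

With (7), this gives $D_I\ge cn/Ur^2$ for $n\ge2$. The same argument applies to $m$. Defects are covered by $D_I\ge UP_I/2$, since each contributes at most $3P_x$ to $\mathcal N_I$. In the remaining sectors there are no defects and $n,m\le1$, and (9) is the Poincaré inequality for $\psi$.

For (10), first let $r$ be a power of two. Divide $I$ into blocks $J$ of dyadic length $k$ and set $a_k^2=\sum_J\langle\Gamma_J\rangle/(k+1)$. If $J'$ is the block of length $2k$ containing $J$, then

$$\|\Gamma_J\Psi\|\le\|\Gamma_J\Pi_{J'}\Psi\|+\|(1-\Pi_{J'})\Psi\|.$$

Equations (6) and (9) therefore give $a_k\le a_{2k}+C(Uk\langle D_I\rangle)^{1/2}$. Summing over $k$ proves (10), because $a_1^2=\langle\mathcal C_I\rangle/2$ and $a_r^2\le\langle N_{{\rm f},I}\rangle/r$. A general interval is covered by two intervals of dyadic length.

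We now show that, for large $U$ and small $\Delta$, a number-conserving unitary $\mathcal U$ brings the Hamiltonian to the form

$$\tilde H\equiv\mathcal U^\dagger H\mathcal U-e_0L-\mu N_{\rm d}-\varepsilon N_{\rm f}=D+\sum_IV_I+\Delta\sum_IY_I, \tag{11}$$

$$\pm V_I\le CU^{-1}e^{-|I|}D_I. \tag{12}$$

The $V_I$ do not depend on $\Delta$. The $Y_I$ decay exponentially with $|I|$ and annihilate $\Omega_I$, $\Omega_I^{\rm d}$ and $\Omega_I^{\rm s}$. The construction adapts the Newton iteration of De Roeck and Schütz [13] for dressing a product state. It also uses a rewriting in terms of local annihilators, like that of Ref. [14] for the W state.

We work first on the infinite chain, with translation-invariant sums $O=\sum_IO_I$ of real, number-conserving terms. Put

$$w_I=|I|+N_I,\qquad \|O\|_\kappa=\sum_re^{\kappa r}\big\|O_{[1,r]}\,w_{[1,r]}^{-1}\big\|.$$

The weight $w_I$ makes the norm of the bosonic hopping finite. Let $|S|_\kappa$ be the same norm without this weight. The weight of the union of two intervals commutes with both local terms and dominates their weights. Counting overlaps then gives

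$$\|[O,S]\|_{\kappa-\sigma}\le C\sigma^{-1}\|O\|_\kappa|S|_\kappa. \tag{13}$$

The commutator series for $e^{-S}Oe^S$ thus converges when $|S|_\kappa/\sigma$ is small.

We treat the reference states $\Theta=\Omega,\Omega^{\rm d},\Omega^{\rm s}$ in three successive runs. Call a Hermitian $O$ *normal* if each $O_I$ annihilates the current and all earlier reference states. Suppose that the $O_I$ annihilate the earlier ones only. The defect-free part of $O_I\Theta_I$ is removed by subtracting, in the three runs respectively, a constant, $\sum_xa_x(n_x-1)$ or $\sum_xa_xn_x^{\rm f}$. Summed over $I$, these counterterms are multiples of $L$, $N_{\rm d}$ or $N_{\rm f}$.

The rest of $O_I\Theta_I$ has the form $\sum_{J\subset I}v_{IJ}\otimes\Omega_{I\setminus J}$. Here $J$ is the hull, the smallest interval containing all sites that differ from $\Omega$. This rest is removed by subtracting $\sum_JX_J(v_{IJ})+{\rm h.c.}$, where

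$$X_J(v)=|v\rangle\langle\Theta_J|\,/\,\|\Theta_J\|^2.$$

In the first two runs we replace $X_J$ by $X_J+Q_J^\dagger X_JQ_J/N_J$. This acts identically on pure boson states and commutes with $Q$ and $Q^\dagger$. We obtain

$$O=\text{counterterm}+\text{normal part}+\sum_J\big[X_J(v_J)+{\rm h.c.}\big],\qquad v_J=\sum_{I\supset J}v_{IJ}. \tag{14}$$

The decomposition costs only powers of $|I|$ in the norms. We call $v=(v_J)$ the source of $O$. It is the part of $O\Theta$ that contains defects. It belongs to the Hilbert space $\mathcal H_\Theta$ spanned by finite configurations, modulo translation, with the particle numbers of $\Theta$ and at least one defect.

Consider now $UP+V+A$, where $V$ is normal and bounded in norm independently of $U$, and $\|A\|_\kappa=\eta$ is small. Let $v$ be the source of $A$. We solve

$$(UP+V)u=-v\quad\text{in }\mathcal H_\Theta. \tag{15}$$

Since $V_I\Omega_I=0$, we have $\pm V_I\le3|I|\,\|V_Iw_I^{-1}\|\,\mathcal N_I$. Every configuration in $\mathcal H_\Theta$ contains an empty site, and counting atoms gives $\mathcal N\le3P$ there. Hence $\pm V\le CP$.

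Moreover, $V_I$ changes the hull length $\zeta$ by at most $|I|$. Conjugation by $e^{\kappa'\zeta}$, with $\kappa'<\kappa$, therefore multiplies its bound by at most $(2|I|+1)e^{\kappa'|I|}$. For large $U$, the real part of the conjugated operator in (15) exceeds $U/2$, and so

$$\|e^{\kappa'\zeta}u\|\le(2/U)\,\|e^{\kappa'\zeta}v\|.$$

Set $S=\sum_JX_J(u_J)-{\rm h.c.}$ For a fixed power $p$ we have $|S|_{\kappa-\sigma}\le C\sigma^{-p}\eta/U$. We also have $\|[UP,S]\|_{\kappa-\sigma}\le C\sigma^{-p}\eta$, because $X_J$ involves at most $|J|+1$ atoms.

The source of $[UP+V,S]$ is $(UP+V)u=-v$. By (14), $A+[UP+V,S]$ is then normal up to a counterterm, and we add it to $V$. What remains after conjugation by $e^S$ has norm at most $C\sigma^{-p'}\eta^2$, with $p'$ fixed.

With losses $\sigma_k\propto2^{-k}$, the iteration converges faster than geometrically for small initial $\eta$. The increments of $V$ sum to $O(\eta)$, even with the powers of $|I|$ needed in (15). We choose the losses so that $\kappa$ decreases from $5$ to $2$ over the three runs.

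To start the iteration, set $\Delta=0$ and make one Schrieffer-Wolff rotation. Its bond generator is of order $1/U$ and cancels the hoppings $(1,1)\leftrightarrow(2,0)$, $(2,1)\leftrightarrow(3,0)$ and $(2,2)\leftrightarrow(3,1)$. The surviving hopping plus $4N_{\rm d}$ equals the $U$-independent part of $D$, plus bond terms acting only among states with defects. This is the initial $V$.

The remainder $A$ is $O(1/U)$. Its terms of that order have $|I|\le3$, and between singly occupied states they reduce to $-(4/U)\Pi_{\{x,x+1\}}$. After the constant counterterm, this gives the first entry of $D_x$.

We perform the first two runs and write the result as $D+\sum_IV_I$. Every term commutes with $Q^\dagger$, so $V_I$ annihilates all four states.

To prove (12), note that the generators of these runs are $O(U^{-2})$. They contribute at order $1/U$ only through $[UP,S]$. Neither this commutator nor the $X_J$ have matrix elements between defect-free states. Up to exponential decay in $|I|$, the blocks of $V_I$ are therefore:

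- $O(1)$ between states with defects;
- $O(U^{-1})$ between those and defect-free states;
- $O(U^{-2})$ between defect-free states, except when $|I|\le3$ and a doublon is present, where the block is $O(U^{-1})$.

States with defects have $D_I\ge UP_I/2$. Together with (9), this proves (12) outside the exceptional case.

In that case the $U$-independent part of $D_I$ already has the correct kernel. It forces $\psi$ to be independent of the doublon positions. Placing a doublon on each bond in turn then makes $\psi$ independent of the fermion positions. The gap is thus of order one, and (12) follows.

The third run takes for $A$ the transform of $\Delta Y$, whose terms vanish on pure boson states. Its first step is linear in $\Delta$, and later steps are $O(\Delta^2)$. This gives (11), with $Y_I(\Delta)=Y_I(0)+O(\Delta)$ in our norm.

On a ring we keep the generators with $|I|\le L/4$. Short nested commutators are unchanged, so (11) holds up to $O(e^{-cL})(L+N)$, which is negligible below. Twists replace each local term by its gauge transform. The operator $K=D+\sum_IV_I$ is nonnegative and annihilates $\Omega$ and $\Omega^{\rm d}$. This identifies the first two counterterms with $e_0$ and $\mu$. From now on, constants may depend on $U$.

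We next reduce the $Y_I$ to a contact interaction. Put $\lambda_I=\langle\Omega_I^{\rm ds}|Y_I|\Omega_I^{\rm ds}\rangle$, and define $\lambda=\sum_r\lambda_{[1,r]}$ at $\Delta=0$. For $x\in I$, the operator $Y_I-\lambda_I\Gamma_{\{x\}}/2$ annihilates three of the special states. By (6), it has zero expectation in the fourth. Equations (6) and (9) then give

$$\Big|\Big\langle\sum_IY_I-\frac\lambda2\mathcal C\Big\rangle\Big|\le C\Big(\sqrt{\langle\mathcal C\rangle\langle D\rangle}+\langle D\rangle+|\Delta|\langle\mathcal C\rangle\Big).$$

If $|\Delta|\le C/\ell$ with $\ell\le L$, we apply (10) on intervals of length $\ell$ and obtain, as quadratic forms,

$$\tilde H=K+\frac{\lambda\Delta}2\,\mathcal C+O(\ell^{-1/2})\big(D+N_{\rm f}/\ell^2\big). \tag{16}$$

Supersymmetry determines $\lambda$. Apply $Q^\dagger$ to the ground state of $N$ bosons, whose energy is $E_N$. Given the occupations, the fermion sits at $x$ with probability $n_x/N$. By the Hellmann-Feynman theorem,

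$$\langle Y\rangle=\frac1N\sum_x\langle n_x(n_x-1)\rangle=\frac2N\frac{dE_N}{dU}.$$

According to (11), this first-order energy shift equals $\varepsilon'(0)$ for $N=L$ and $\varepsilon'(0)+\lambda/(L+1)$ for $N=L+1$. The errors are exponentially small, locally uniformly in $U$. We may therefore differentiate $E_L\simeq Le_0$ and $E_{L+1}\simeq Le_0+\mu$. This gives $\varepsilon'(0)=2\,de_0/dU$ and the formula for $\lambda$ in (2). Since $\sum_IY_I=Y+O(1/U)$, we also have $\lambda=2+O(1/U)$.

To take the continuum limit, we write $K$ as a sum of positive terms. For $r\ge3$, let $\omega_r$ be the coefficient of $D_I$ in (12) at $|I|=r$, and let $\omega_2=1-\sum_{r\ge3}(r-1)\omega_r$. Then

$$K=\sum_Ih_I,\qquad h_I=V_I+\omega_{|I|}D_I,\qquad 0\le h_I\le Ce^{-|I|}D_I, \tag{17}$$

and $h_I\ge D_I/2$ on bonds. On a segment, $K$ will mean the sum of the $h_I$ contained in it.

Consider a ring or segment of $\ell\to\infty$ sites with fixed $N_{\rm d}$ and $N_{\rm f}$. Call a sequence of normalized states $\Psi_\ell$ *bounded* if $\ell^2\langle D\rangle$ is bounded. Its component with defects has norm $O(1/\ell)$.

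By (7), the functions (8), rescaled to unit length, are bounded in the discrete $H^1$ norm. A subsequence therefore converges to a normalized $\psi$, strongly in $L^2$ and weakly in $H^1$. The trace inequality $\|\psi|_{\rm plane}\|^2\le C\|\psi\|\|\psi\|_{H^1}$ gives strong convergence on the collision planes as well. Hence $\psi$ vanishes at $x_i=x_j$, and

$$\frac\ell2\langle\mathcal C\rangle\to\sum_{j,k}\langle\psi|\delta(x_j-y_k)|\psi\rangle. \tag{18}$$

For the kinetic energy we use the oscillating test functions of homogenization theory [15]. Let $F$ be a smooth wave function with the symmetries of (2), vanishing near the planes $x_i=x_j$. Such functions are dense in the form domain. We construct a bounded sequence $\Phi_\ell\to F$ such that, for every bounded $\Psi_\ell\to\psi$,

$$\ell^2\langle\Phi_\ell|K|\Psi_\ell\rangle\to\int\Big(t_{\rm d}\sum_j\partial_{x_j}\bar F\,\partial_{x_j}\psi+t_{\rm s}\sum_k\partial_{y_k}\bar F\,\partial_{y_k}\psi\Big). \tag{19}$$

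Start with one doublon or one flip on the infinite chain, with bare position states $|x\rangle$. Since $h_I$ annihilates $\sum_x|x\rangle$, the vectors $h_I\sum_xx|x\rangle$ are translation covariant. Solving (15) therefore gives a translation-invariant sum $\chi$ of clusters with defects, decaying exponentially in their length, for which the vectors

$$j_I=h_I\Big(\sum_xx|x\rangle+\chi\Big)$$

have no defect component in their sum over $I$.

The defect-free part of $j_I$ is supported in $I$ and orthogonal to the constant wave function. It can thus be written as $\sum_xc_{I,x}(|x+1\rangle-|x\rangle)$. We define $t_{\rm d}$ or $t_{\rm s}$ as $\sum_Ic_{I,x}$.

Let $\Phi_\ell$ have the defect-free wave function $F$. For each particle, add the configurations in which that particle is replaced by a cluster of $\chi$, weighted by the corresponding derivative $\ell^{-1}\partial F$. Omit clusters that overlap another particle or an end. Clusters and intervals longer than $r_0=(\ln\ell)^2$ contribute less than any power of $1/\ell$ and are discarded. In the following estimates we suppress powers of $r_0$.

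Expand $F$ around $I$ in $h_I\Phi_\ell$. The zeroth-order term always vanishes. Indeed, if $I$ contains at most one particle of each kind, this term is one of the four special states. Otherwise $F$ vanishes at the coincidence.

When one particle is near $I$ and all others are far away, the first-order term is $\ell^{-1}\partial F\,j_I$, with the other particles as spectators. Each remaining term either carries another factor $1/\ell$, or has a particle within $O(r_0)$ of another particle or an end. The latter condition reduces the number of placements by a factor $1/\ell$.

The squared norms of these remainders thus sum over $I$ to $O(\ell^{-3})$. They lie in the range of $1-\Pi_I$, so by (9) their total overlap with $\Psi_\ell$ is $O(\ell^{-5/2})$. The same expansion shows that $\Phi_\ell$ is bounded.

Now sum the first-order terms over $I$. Their defect parts cancel by the choice of $\chi$, up to errors of the same two kinds. These errors have norm $O(\ell^{-3/2})$ and overlap only the defect part of $\Psi_\ell$, so they also contribute $O(\ell^{-5/2})$. The defect-free parts pair $\partial F$ with the discrete gradient of $\psi$. Weak convergence then gives (19).

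Taking $\Psi_\ell=\Phi_\ell$ in (19) provides trial states with the continuum kinetic energy. Conversely, positivity gives

$$\langle\Psi|K|\Psi\rangle\ge2\,{\rm Re}\langle\Phi|K|\Psi\rangle-\langle\Phi|K|\Phi\rangle.$$

Letting $F\to\psi$ shows that $\liminf\ell^2\langle K\rangle$ is at least the kinetic energy of $\psi$.

Equation (10), applied on a small fraction of the length, shows that states with energy $O(\ell^{-2})$ form bounded sequences for either sign of $\gamma$. Equations (16) and (18) and the min-max principle now prove the spectral statement in (A). A flip carries one fermion and minus one boson, which fixes its twist. For a single particle, $D$ has dispersion $4(1-\cos k)$ or $(4/U)(1-\cos k)$. The estimates of $t_{\rm d}$ and $t_{\rm s}$ then follow from (12).

We turn to the stiffnesses. For odd $N_{\rm f}$, the flips map to impenetrable bosons with periodic boundary conditions [16]. The ground state of $\mathfrak h$ is then unique and has zero momentum.

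The continuum model is Galilean invariant, although the lattice model is not. Write its twists as $\theta\phi_{\rm f}+\varphi$ and $(1-\theta)\phi_{\rm f}-\varphi$, with $\varphi=\phi_{\rm b}-\theta\phi_{\rm f}$. Because $\theta t_{\rm d}=(1-\theta)t_{\rm s}$, the term linear in $\phi_{\rm f}$ couples only to the total momentum. For small twists, the ground-state energy is therefore

$$N_{\rm f}\,\theta t_{\rm d}\,\phi_{\rm f}^2+\mathcal E(\phi_{\rm b}-\theta\phi_{\rm f})$$

for some function $\mathcal E$. At $\gamma=0$ we have $\mathcal E(\varphi)=\mathcal E(0)+N_{\rm f}(t_{\rm d}+t_{\rm s})\varphi^2$. Differentiating twice gives (3).

To exchange these derivatives with the limit, spread the twists uniformly and let them be small complex numbers. The term on $I$ is conjugated by $e^{i\mathcal G_I}$, where $\mathcal G_I$ is diagonal and $|\mathcal G_I|\le C|\phi||I|\mathcal N_I/L$. Using $D_I\le C(|I|+P_I)$, the expectation of $D_I$ in $e^{-i\mathcal G_I}\Psi$ is at most a power of $|I|$ times $e^{C|\phi||I|}\langle D_I+\mathcal N_I/L^2\rangle$.

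With (10) and (17), the twisted $\tilde H$ is thus form-bounded by $C(D+L^{-2})$. Analytic perturbation theory [17] makes the lowest eigenvalue of $L^2\tilde H$ analytic and bounded in a neighborhood independent of $L$. Vitali's theorem gives convergence of its derivatives, which completes (A).

For (B), we take $\ell\simeq1/\nu$ in (16) and introduce chemical potentials,

$$H_\alpha=K+\tfrac12\lambda\Delta\,\mathcal C-\nu^2(\alpha_{\rm d}N_{\rm d}+\alpha_{\rm s}N_{\rm f}).$$

Apply (10), and then (9), on intervals whose lengths are sufficiently small multiples of $1/\nu$. On the ring, or on any segment $J$ longer than $1/\nu$, this gives

$$H_{\alpha,J}\ge cD_J+\nu^2\mathcal N_J-C\nu^3|J|. \tag{20}$$

The error in (16) consequently changes the energy per site by $o(\nu^3)$. Equation (20) also shows that only finitely many particle numbers compete on a segment of length $\Lambda/\nu$.

Cut the ring into such segments. Dropping the positive $h_I$ that cross the cuts gives a lower bound. By the preceding argument, it converges to the Neumann problem for $\mathfrak h$ on $[0,\Lambda]$. Products of trial states whose wave functions vanish near the cuts give the Dirichlet problem as an upper bound.

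The two bounds agree per unit length as $\Lambda\to\infty$, by Robinson's reflection argument [18]. The Neumann minimizer has particle number and kinetic energy $O(\Lambda)$. Reflect it across the ends with a norm-preserving cutoff of width $\sqrt\Lambda$, which costs $O(1)$ in kinetic energy. Exclusion limits the mean number of particles in these layers to $O(\Lambda^{2/3})$. By the continuum form of (10), their contact energy is $O(\Lambda^{5/6})$.

The grand-canonical energies therefore converge for all $\alpha_{\rm d},\alpha_{\rm s}$. Since the canonical energy densities are convex, Legendre transformation proves (4).

To prove (C), we first identify the limiting state. In the transformed ground state, (20) and (10) give

$$\langle D_x\rangle=O(\nu^3),\qquad\langle\Gamma_{\{x\}}\rangle=O(\nu^2),\qquad\langle\mathcal N_{\{x\}}\rangle=O(\nu). \tag{21}$$

On a segment $J$ of length $\Lambda/\nu$, subdivision and (9) show that a large number $m$ of doublons or fermions costs at least $cm^3/|J|^2$. These numbers thus have bounded third moments.

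The compactness established above now yields, along subsequences and for all $\Lambda$, a translation-invariant continuum state with both densities equal to one. By (4) and the lower bound on $K$, its kinetic energy density is at most $\pi^2(t_{\rm d}+t_{\rm s})/3$.

Map the doublons to fermions [16]. Both momentum distributions lie between zero and one, so this energy forces each to be the step function on $[-\pi,\pi]$. A fermionic state whose one-body density matrix is a projector is unique. The limit is therefore the product of the Tonks-Girardeau ground state and a Fermi sea.

It remains to express the atomic operators in this state. By the expansion used for (13), the transformed operators $\tilde b_x,\tilde q_x,\tilde f_x$ can be restricted to an interval $I$ of length $(\ln\nu)^2$, with errors smaller than any power of $\nu$. Number conservation gives

$$\Pi_I\tilde b_x\Pi_I\simeq z_{\rm b}\Pi_Id_x\Pi_I,\qquad \Pi_I\tilde q_x\Pi_I\simeq z_{\rm q}\Pi_Is_x\Pi_I,\qquad \Pi_I\tilde f_x\Pi_I=z_{\rm f}\Pi_Id_xs_x\Pi_I, \tag{22}$$

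where $\simeq$ omits terms acting only on $\Omega_I^{\rm ds}$.

At $\Delta=0$, $\mathcal U$ commutes with $Q$, and $Q\Omega=0$. The identities $\{q_x,Q^\dagger\}=n_x$ and $\{f_x,Q^\dagger\}=b_x$ then give

$$z_{\rm q}=\langle\Omega|\tilde n_x|\Omega\rangle=1,\qquad z_{\rm f}=z_{\rm b}=\langle\Omega|\tilde b_x|\Omega^{\rm d}\rangle\equiv\sqrt Z=\sqrt2+O(1/U).$$

A nonzero $\Delta$ changes these values by $O(\Delta)$.

In a Green function between disjoint intervals $I$ and $I'$, insert $\Pi_I\Pi_{I'}$ and its complement on both sides. We suppress logarithmic factors. The weights $w_I$ are harmless, because $w_I\le C(|I|+P_I)$. By (9) and (21), a complement costs $\nu^{3/2}$ in norm, a projector $\Gamma_I$ costs $\nu$, and the presence of a particle costs $\nu^{1/2}$. All corrections to (22) in $G_{\rm b}$ and $G_{\rm bf}$ are therefore $O(\nu^{3/2})$.

For $G_{\rm f}=\langle\tilde f_I^\dagger\tilde f_{I'}\rangle$ we need accuracy $o(\nu^2)$. A complement on both sides gives $O(\nu^3)$. If it occurs only on the left, split it as $(1-\Pi_I)\Pi_{I'}+(1-\Pi_{I'})$. The first part forces $\Gamma_{I'}$ on the right and gives $O(\nu^{5/2})$.

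In the second part, the left vector also has a fermion in $I$, and the right vector has one in $I'$. Sum over both positions in $J$ and apply the Cauchy-Schwarz inequality at each fixed $N_{{\rm f},J}$. The sum is bounded by

$$C\big(\langle D_J\rangle\langle N_{{\rm f},J}^2\rangle/\nu\big)^{1/2}=O(\nu^{1/2}),$$

whereas the corresponding sum of the main term is of order one. A complement only on the right is treated in the same way.

The same estimates apply to the operators on the right of (22). We may thus replace $b$, $q$ and $f$ by $\sqrt Z\,d$, $s$ and $\sqrt Z\,ds$. Their smeared correlations converge in each particle-number sector, the last one by the trace convergence used in (18). The moment bounds and (10) control the sum over sectors. Evaluating these correlations in the product state gives (5).

These results make the two-layer picture of Ref. [4] precise. A fermionic atom splits into a doublon and a flip, so that $G_{\rm f}=G_{\rm b}G_{\rm bf}$ at $\gamma=0$. This replaces the relation $G_{\rm bf}=G_{\rm b}G_{\rm f}$ observed in the Mott phase. It also explains why $G_{\rm f}$ is algebraic here, although it decays exponentially in a pure pseudo-spin phase. Supersymmetry makes $G_{\rm bf}$ equal to the free-fermion function, including its amplitude. The exponents $1/2$, $1$ and $3/2$ can be compared with the values $0.35$, about $1$, and $1.5$ reported in Ref. [4] at finite density.

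Equation (3) shows that any bosonic stiffness comes with an anticorrelation $\langle W_{\rm b}W_{\rm f}\rangle=-\theta\langle W_{\rm b}^2\rangle$, where $\theta\simeq1/U$ is independent of $\gamma$ and $N_{\rm f}$. A superfluid with uncorrelated windings, like the finite-size "SFa" regime of Ref. [4], is therefore absent in this limit.

At $\gamma=0$, the function $\mathfrak e=\pi^2(t_{\rm d}a_{\rm d}^3+t_{\rm s}a_{\rm s}^3)/3$ is differentiable. Convexity and (4) then imply that the bosonic charge gap is $o(\nu^2)$, which is negligible on the scale of both Fermi energies.

For small nonzero $\gamma$ one can use the bosonization analysis of two fermion species with unequal masses and equal densities [19]. Weak attraction opens a pairing gap, while weak repulsion leaves both modes gapless. Since $N_{\rm d}-N_{\rm f}=N_{\rm b}-L$, the pairing gap is the bosonic Mott gap. This places the transition at $U_{\rm bf}=U_{\rm bb}+o(\nu)$. Unlike (A)–(C), this last inference rests on the perturbative renormalization group and is not proved here.

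In conclusion, the correlated superfluid at low fermion density is a Tonks-Girardeau gas of doublons coupled to a Fermi gas of pseudo-spin flips. We have determined their coupling and the ratio of winding correlations exactly, and the three Green functions at the point where the coupling vanishes. We have not computed $U_0$, so the comparison with simulations at $U=8$ is only indicative. The stiffness relations are proved for arbitrary fixed odd $N_{\rm f}$, and the power laws are those of the dilute scaling functions. Their corrections at fixed nonzero density, and the onset of phase separation, are left open.
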